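\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Rn}{{{\mathbb R}^n}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\capp}{Cap_\mathit{p}}
\DeclareMathOperator{\capq}{Cap_\mathit{q}}

\title[Riesz capacity ratios by convexity]{Riesz capacity ratios: a short proof by convexity in the exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Clark and Laugesen, the Riesz capacity ratio $\capq(K)/\capp(K)$ of a compact planar set is largest for the vertices of an equilateral triangle when $p<q\leq -2$, and for a pair of points when $q<p<0$ and $q \leq -2$. A short proof is given here, starting from the definition of capacity. It rests on convexity of exponential functions and affine dependence of $n+2$ points in $\Rn$. No information about equilibrium measures is needed, and in particular Bj\"{o}rck's support theorem is avoided.

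The argument works in every dimension, and in the two-point case for all $q<p<0$. Thus it also recovers an extension of the theorem due to Liu.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{\bf Introduction}
\label{sec:intro}

Why should the vertices of a regular simplex maximize a ratio
\[
\frac{\capq(K)}{\capp(K)}
\]
of Riesz capacities with negative exponents? The answer offered in this note is that the energy of a fixed measure is a convex function of the exponent, while on a regular simplex with unit edges that function is constant. A convex function that lies below a constant at two points stays below it in between. Two applications of this principle, joined by a step of linear algebra, prove the maximality.

\subsection*{Overview}
Our goal is the planar theorem of Clark and Laugesen \cite[Theorem 10]{CL25a}. Nothing is saved by restricting to the plane, and so Section~\ref{sec:results} states the results in $\Rn$:
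\begin{itemize}
\item[\small $\bullet$] the vertices of a regular simplex maximize when $p<q\leq -2$ (Theorem~\ref{th:main}(a)),
\item[\small $\bullet$] a pair of points maximizes when $q<p<0$ (Theorem~\ref{th:main}(b)).
\end{itemize}
The entire proof is in Section~\ref{sec:mainproof}. Section~\ref{sec:additional} proves two supplements on which the theorem does not depend: a description of all maximizers, and the sharp bounds for sets with a given number of points.

\subsection*{Energy and capacity}
Throughout the note, $p,q<0$ and $K \subset \Rn$ is a compact set with at least two points. The Riesz $p$-energy and $p$-capacity are
\[
V_p(K) = \sup_\mu \int_K \! \int_K |x-y|^{-p} \, d\mu(x) d\mu(y) , \qquad \capp(K) = V_p(K)^{-1/p} ,
\]
where $\mu$ ranges over Borel probability measures on $K$. Measures attaining the supremum are called equilibrium measures. Clearly $0<V_p(K)<\infty$, and $V_p(\lambda K)=\lambda^{-p} V_p(K)$ for $\lambda>0$. Hence a dilation will give $V_p(K)$ any positive value we like, without changing the capacity ratio.

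Following \cite{CL25a}, we call a set of $k \geq 2$ mutually equidistant points a \textbf{regular $k$-point set}.

\subsection*{Related literature}
Clark and Laugesen prove their theorem in several stages. They obtain a maximizing set from continuity of capacity in the Hausdorff distance. They reduce that set to at most three points by Bj\"{o}rck's theorem \cite[Theorem 12]{B56}, according to which a $q$-equilibrium measure in $\Rn$ has at most $n+1$ points in its support when $q<-2$. They then compute the capacity of a general three-point set and optimize the resulting ratio by a six-step monotonicity analysis \cite[Theorems 8 and 9]{CL25a}. The endpoint $q=-2$ is reached by continuity in $q$. None of these stages is needed below.

The statements for all dimensions were conjectured in \cite[Section 3]{CL25a}, and Fan \cite{F26} gave numerical evidence in the two-point case. Both conjectures are proved in a working paper of Liu \cite[Corollary 1.3]{L26}, as reported in \cite[Section 2]{CL26}. Thus Theorem~\ref{th:main} is not new, and the purpose of this note is its proof. We have not had access to the text of \cite{L26}, and so we cannot compare the two arguments and claim no priority for steps they may share.

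The individual tools are classical. Convexity in the exponent is the additive form of the H\"{o}lder--Lyapunov inequality for moments \cite[Chapter II]{HLP52}. The removal of atoms in Step 2 is the usual proof of Carath\'{e}odory's theorem \cite{C11}. Steps 1 and 2 together are modeled on the standard proof of Jung's theorem \cite{J01}, with an energy bound taking the place of the diameter bound. Lim and McCann \cite{LM21,LM22} related Jung's theorem to maximization of variance, and obtained maximality of the simplex for higher powers of distance under a diameter constraint \cite[Corollary 2.2]{LM21}, which is the limiting case $p=-\infty$ of our problem. Davies, Lim and McCann \cite{DLM23} transferred optimality of the simplex from one pair of exponents to others, for attractive--repulsive energies.

\section{\bf Capacity ratios in all dimensions: results}
\label{sec:results}

\begin{theorem}[Maximality of regular $(n+1)$-point sets and two-point sets] \label{th:main}
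Let $n \geq 1$ and let $K \subset \Rn$ be compact with at least two points.

(a) If $p<q\leq -2$ then
\[
\frac{\capq(K)}{\capp(K)} \leq \left( \frac{n}{n+1} \right)^{\! 1/p-1/q} ,
\]
with equality for regular $(n+1)$-point sets.

(b) If $q<p<0$ then
\[
\frac{\capq(K)}{\capp(K)} \leq \left( \frac{1}{2} \right)^{\! 1/p-1/q} ,
\]
with equality for two-point sets.
\end{theorem}
The proof is in Section~\ref{sec:mainproof}. Taking $n=2$, and restricting part (b) to $q \leq -2$, gives precisely \cite[Theorem 10]{CL25a}.

Other sets can attain the maximum, such as the kite in \cite[Section 8]{CL25a}. The next result accounts for all of them.
\begin{proposition}[Equality cases] \label{pr:equality}
Put $k=n+1$ in part (a) of Theorem~\ref{th:main} and $k=2$ in part (b). Equality holds if and only if $K$ contains a regular $k$-point set $S$ with $\capp(S)=\capp(K)$.
\end{proposition}

When the number of points is bounded in advance, the hypothesis $q \leq -2$ can be dropped.
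\begin{proposition}[Sets with at most $k$ points] \label{pr:kpoint}
Let $p<q<0$. If $K \subset \Rn$ has at least $2$ and at most $k$ points then
\[
\left( \frac{1}{2} \right)^{\! 1/p-1/q} \leq \frac{\capq(K)}{\capp(K)} \leq \left( \frac{k-1}{k} \right)^{\! 1/p-1/q} .
\]
Two-point sets give equality on the left. Equality holds on the right if and only if $K$ is a regular $k$-point set.
\end{proposition}
The planar case with $k=3$ is \cite[Theorem 9]{CL25a}. Both propositions are proved in Section~\ref{sec:additional}.

\section{\bf Proof of Theorem~\ref{th:main}: convexity in the exponent}
\label{sec:mainproof}

Write $r=-p$ and $s=-q$. If $K$ is dilated so that $V_p(K)=c$, then its capacity ratio equals $c^{1/p} \, V_q(K)^{1/s}$. Bounding the ratio by $c^{1/p-1/q}$ therefore amounts to proving
\begin{equation} \label{eq:goal}
V_p(K)=c \quad \Longrightarrow \quad V_q(K) \leq c .
\end{equation}

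By a \textbf{discrete measure} with $N$ atoms we mean a probability measure $\mu=\sum_{i=1}^N m_i \delta_{x_i}$ with positive masses $m_i$ at distinct points $x_i \in K$. Define
\[
E_\mu(t) = \sum_{i \neq j} m_i m_j |x_i-x_j|^t , \qquad t \geq 0 .
\]
Each term is a positive multiple of an exponential function of $t$, and so \emph{$E_\mu$ is convex}. Expanding squares and using Cauchy--Schwarz, we find
\begin{align}
E_\mu(0) & = 1 - \sum_i m_i^2 \leq 1 - \frac{1}{N} , \label{eq:zero} \\
E_\mu(2) & = 2 \sum_i m_i |x_i|^2 - 2 \, \Big| \sum_i m_i x_i \Big|^2 . \label{eq:two}
\end{align}
Discrete measures suffice for computing the energy:
\begin{equation} \label{eq:sup}
V_{-t}(K) = \sup \{ E_\mu(t) : \text{$\mu$ is discrete} \} , \qquad t>0 .
\end{equation}
Indeed, given any probability measure on $K$, partition $K$ into finitely many Borel sets of small diameter and move the mass of each set to one of its points. The energy integral changes arbitrarily little, because $|x-y|^t$ is uniformly continuous on $K \times K$.

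\subsection*{The extremal sets}
On a regular $k$-point set of diameter $1$ we have $E_\mu(t)=E_\mu(0) \leq 1-1/k$, with equality for $k$ equal masses. Hence $V_p=V_q=1-1/k$ for this set, and its capacity ratio is $(1-1/k)^{1/p-1/q}$. (This computation is known; see \cite[p.~264]{B56} and \cite[Section 6]{CL25a}.) Choosing $k=n+1$ and $k=2$ gives the equality statements in the theorem.

\subsection*{Part (a)}
Here $2 \leq s<r$. Suppose $V_p(K)=c=n/(n+1)$, so that $E_\mu(r) \leq c$ for every discrete measure $\mu$.

\subsubsection*{\textsc{Step 1}. $E_\mu(2) \leq c$ if $\mu$ has at most $n+1$ atoms}
In this case $E_\mu(0) \leq c$ by \eqref{eq:zero}. Since $0<2<r$, convexity gives
\[
E_\mu(2) \leq \max \{ E_\mu(0) , E_\mu(r) \} \leq c .
\]

\subsubsection*{\textsc{Step 2}. $E_\mu(2) \leq c$ for every discrete $\mu$}
If $\mu$ has $N>n+1$ atoms then the $n+1$ scalar equations
\[
\sum_i a_i = 0 , \qquad \sum_i a_i x_i = 0
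\]
have a nonzero solution $a \in \R^N$. Replacing $a$ with $-a$ if necessary, we may suppose $\sum_i a_i |x_i|^2 \geq 0$. Change the masses to $m_i+\tau a_i$, and increase $\tau$ from $0$ until a mass first vanishes, as must happen since some $a_i$ is negative. The total mass and the center of mass are unchanged, and so by \eqref{eq:two}, the value of $E_\mu(2)$ changes by $2\tau \sum_i a_i |x_i|^2 \geq 0$. Thus we have removed at least one atom without decreasing $E_\mu(2)$. Repeat until at most $n+1$ atoms remain, and then apply Step 1.

\subsubsection*{\textsc{Step 3}. $E_\mu(s) \leq c$ for every discrete $\mu$}
Since $2 \leq s<r$, convexity and Step 2 give
\[
E_\mu(s) \leq \max \{ E_\mu(2) , E_\mu(r) \} \leq c .
\]
Hence $V_q(K) \leq c$ by \eqref{eq:sup}, which proves \eqref{eq:goal}.

\subsection*{Part (b)}
Here $0<r<s$. Suppose $V_p(K)=1/2$. Placing mass $1/2$ at each of two points $x,y \in K$ shows $|x-y|^r/2 \leq 1/2$. Thus all distances in $K$ are at most $1$, and so $|x-y|^s \leq |x-y|^r$ on $K \times K$. Integrating gives $V_q(K) \leq V_p(K)=1/2$, which proves \eqref{eq:goal}. \qed

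\subsection*{Remarks on the proof}
1. When $q<-2$, one could prove part (a) by quoting Bj\"{o}rck's theorem and then applying Step 1, with $s$ in place of $2$, to a $q$-equilibrium measure. All the geometry would then reside in the quoted theorem. The point of the argument above is that the number of atoms needs to be reduced only at exponent $2$, where the energy is linear in the masses once the center of mass is fixed. Convexity carries the resulting bound to the other exponents.

2. The change of measure in Step 2 cannot be omitted, because for an individual measure the bound $E_\mu(r) \leq c$ need not imply $E_\mu(2) \leq c$. In the plane, equal masses at the vertices of a square of side $\sqrt{2/3}$ give
\[
E_\mu(2)=\frac{2}{3} , \qquad E_\mu(3)=\frac{2}{3} \sqrt{\frac{3+2\sqrt{2}}{6}} < \frac{2}{3} ,
\]
and so a slightly larger square has $E_\mu(3)<2/3<E_\mu(2)$.

\section{\bf Additional proofs}
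\label{sec:additional}

We keep the notation of Section~\ref{sec:mainproof}. Both propositions use the equality case of the convexity argument in Step 1.
\begin{lemma}[Rigidity] \label{le:rigid}
Let $k \geq 2$ and $0<t<r$. If a discrete measure $\mu$ has at most $k$ atoms and
\[
E_\mu(r) \leq 1-\frac{1}{k} = E_\mu(t) ,
\]
then its atoms form a regular $k$-point set of diameter $1$.
\end{lemma}
\begin{proof}
By \eqref{eq:zero} we also have $E_\mu(0) \leq 1-1/k$. The convex function $E_\mu$ therefore attains its maximum over $[0,r]$ at the interior point $t$, and so is constant on that interval. From $E_\mu(0)=1-1/k$ and \eqref{eq:zero} we see that there are exactly $k$ atoms. From
\[
0 = E_\mu''(t) = \sum_{i \neq j} m_i m_j |x_i-x_j|^t \big( \log |x_i-x_j| \big)^2
\]
we see that every distance between them equals $1$.
\end{proof}

\subsection*{Proof of Proposition~\ref{pr:equality}}
``$\Longleftarrow$'' We have $\capp(K)=\capp(S)$ by hypothesis and $\capq(K) \geq \capq(S)$ by inclusion. Thus the ratio for $K$ is at least that for $S$, which is the maximal value.

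``$\Longrightarrow$'' Dilate so that $V_p(K)=c=1-1/k$. Equality in the theorem means that $V_q(K)=c$ too. It suffices to find a regular $k$-point set of diameter $1$ inside $K$, since such a set has $p$-energy $c$.

In part (a), write $s=2\theta+(1-\theta)r$ with $0<\theta \leq 1$. Convexity and \eqref{eq:sup} give
\[
c = V_q(K) \leq \theta V_{-2}(K) + (1-\theta) c ,
\]
and so $V_{-2}(K) \geq c$. Hence $V_{-2}(K)=c$ by Step 2. That step also shows that $V_{-2}(K)$ is the supremum of
\[
\sum_{i,j=1}^{n+1} m_i m_j |x_i-x_j|^2
\]
over points $x_i \in K$ and masses $m_i \geq 0$ with sum $1$. This supremum is attained, by compactness. After merging coincident points and discarding zero masses, we obtain a discrete measure $\mu$ with at most $n+1$ atoms and $E_\mu(2)=c$. Since $E_\mu(r) \leq c$, Lemma~\ref{le:rigid} with $t=2$ provides the required set.

In part (b), we showed that $d=\diam(K) \leq 1$. Integrating $|x-y|^s \leq d^{\,s-r} |x-y|^r$ yields $V_q(K) \leq d^{\,s-r} V_p(K)$. The two energies are equal and so $d=1$. A pair of points realizing the diameter is the required set. \qed

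\subsection*{Proof of Proposition~\ref{pr:kpoint}}
The lower bound and its equality statement are Theorem~\ref{th:main}(b), with the roles of $p$ and $q$ exchanged.

For the upper bound, note $0<s<r$ and dilate so that $V_p(K)=c=1-1/k$. Every probability measure $\mu$ on $K$ has at most $k$ atoms, and so by convexity and \eqref{eq:zero},
\[
E_\mu(s) \leq \max \{ E_\mu(0) , E_\mu(r) \} \leq c .
\]
This proves \eqref{eq:goal}. If equality holds then $E_\mu(s)=c$ for some $\mu$, since the probability measures on a finite set form a compact simplex. By Lemma~\ref{le:rigid} with $t=s$, the atoms of $\mu$ form a regular $k$-point set, which must be all of $K$. Conversely, regular $k$-point sets give equality by the computation in Section~\ref{sec:mainproof}. \qed

\end{document}
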